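\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ch}{\mathfrak{C}}
\newcommand{\Syz}{\mathrm{Syz}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ua}{\underline{a}}
\newcommand{\kb}{\overline{k}}

\title{A short proof of star-like reduction for plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

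\begin{document}

\begin{abstract}
Hahn and Werner proved that a general Mustafin model of a plane curve degenerates into a union of projective lines through a common point, and they used such models to construct syzygy bundles with strongly semistable reduction. We give an elementary proof of both results. The special fiber is read off from three bilinear equations for each lattice, under an explicit general position condition and over an arbitrary residue field. The same argument works in every dimension and confirms a conjecture of Hahn. We also show that the theorem on Fermat curves which Hahn and Werner give as an application fails for the quintic over $\Q_7$.
\end{abstract}
\maketitle

\section{Introduction}

Deninger and Werner \cite{DW1,DW2} attach a continuous representation of the \'etale fundamental group to every vector bundle on a $p$-adic curve which has potentially strongly semistable reduction of degree zero. Their construction is closely related to the $p$-adic Simpson correspondence of Faltings \cite{Fa}. To apply it to a given bundle, one needs integral models of the curve and of the bundle whose special fibers can be computed.

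Hahn and Werner \cite{HW} obtain such models by taking the closure of a plane curve in a Mustafin variety. Their first main theorem \cite[Theorem 3.4]{HW} says that for $n+1$ general lattices of a prescribed shape the reduction is star-like: it is a union of $n+1$ coordinate lines through one point. Their second main theorem \cite[Theorem 4.3]{HW} extends a class of syzygy bundles to these models, in such a way that they become trivial on each line.

Most of the work lies in the first theorem. The proof in \cite{HW} determines all components of the special fiber of the Mustafin variety, and then uses Chow classes to reduce the problem to excluding components of the curve outside the primary components. These are excluded by forming the universal family over the space of matrix coefficients, permuting the lattices, and counting components when $n$ exceeds twice the degree of the curve. The remaining values of $n$ are reached by projection. Hahn \cite{Ha} later gave a second approach through the specialization of Gr\"obner bases over factorial rings. It applies to arbitrary projective varieties, subject to a conjectural description of the ambient Mustafin variety which is known for the plane.

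Our proof of the first theorem (Theorem \ref{thm:star}) keeps track of one more piece of information about a point of the curve, namely its reduction in the original plane. Each lattice determines a line in the special fiber of that plane. The reduction of a point with respect to the lattice is $(0:0:1)$ unless its ordinary reduction lies on this line. General lines do not meet each other on the reduced curve, so at most one of the $n+1$ reductions differs from $(0:0:1)$. This is the reason for the star shape. The argument uses no universal family, intersection theory or Gr\"obner bases, and it does not require a prior description of the Mustafin variety. Enlarging a set of lattices and projecting back is a familiar device, see \cite[Lemma 2.4]{CHSW}. Our observation is that adding the reference lattice makes the theorem visible in the equations.

For the second theorem (Theorem \ref{thm:syz}) we use the sheaf constructed by Hahn and Werner and only shorten the verification. Thus both main theorems of \cite{HW} are proved in full, and no result of \cite{HW} or \cite{Ha} is used.

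The paper \cite{HW} ends with an application to a bundle on the Fermat curve studied by Brenner \cite{Br1,Br2}. There the curve varies with the lattices, and our general position condition is never satisfied. In fact the application \cite[Theorem 5.1]{HW} is false as stated, as we show in Proposition \ref{prop:fermat}. This does not affect the two main theorems.

\subsection{Structure of this paper}
Section \ref{sec:pre} fixes notation. Section \ref{sec:star} contains the proof of star-like reduction, followed by its extension to higher dimensions. Syzygy bundles are treated in Section \ref{sec:syz} and the Fermat quintic in Section \ref{sec:fermat}. Subsection \ref{sec:higher} and Section \ref{sec:fermat} are not needed for the main theorems.

\section{Preliminaries}
\label{sec:pre}

Throughout, $R$ is a discrete valuation ring with fraction field $K$, uniformizer $t$ and residue field $k$. We write $\kb$ for an algebraic closure of $k$, and $\overline f$ for the reduction of a polynomial $f$ over $R$. Closures carry their reduced structure. A \emph{model} of a $K$-scheme is a flat proper $R$-scheme with that generic fiber. We fix an integer $n\ge1$.

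\subsection{Mustafin varieties}
\label{sec:must}
Let $g_1,\dots,g_{n+1}\in\GL_N(K)$, and consider
\[
\iota\colon\PP^{N-1}_K\longrightarrow(\PP^{N-1}_R)^{n+1},\qquad
x\longmapsto(g_1^{-1}x,\dots,g_{n+1}^{-1}x).
\]
The closure $\cM$ of the image is the \emph{Mustafin variety} of the lattices $g_lR^N$. For a reduced closed subscheme $X\subset\PP^{N-1}_K$, the closure of $\iota(X)$ is a model of $X$, called its \emph{Mustafin model}.

The coordinates on the source of $\iota$ are $x_1,\dots,x_N$. Those on the $l$-th factor of the target are $x_{1l},\dots,x_{Nl}$, and $p_l$ is the projection to that factor. Exactly one irreducible component of $\cM_k$ is mapped birationally onto $\PP^{N-1}_k$ by $p_l$ \cite[Corollary 2.5]{CHSW}. It is called the $l$-th \emph{primary component}.

\subsection{Syzygy bundles}
Let $f_1,\dots,f_{n+1}$ be forms of degrees $d_1,\dots,d_{n+1}$ without common zero on a plane curve $C$. For an integer $\rho$, the exact sequence
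\[
0\to\Syz(f_1,\dots,f_{n+1})(\rho)|_C\to\bigoplus_{i=1}^{n+1}\Oh_C(\rho-d_i)
\xrightarrow{(f_1,\dots,f_{n+1})}\Oh_C(\rho)\to0
\]
defines a vector bundle of rank $n$. Its determinant is trivial if $\sum d_i=n\rho$. Multiplying the $f_i$ by non-zero constants does not change its isomorphism class.

\subsection{Strongly semistable reduction}
A bundle on a smooth projective curve in characteristic $p$ is \emph{strongly semistable} if all its Frobenius pullbacks are semistable. Following \cite{DW1}, a bundle on a $p$-adic curve has \emph{strongly semistable reduction of degree zero} if it extends to a vector bundle on a model, and the extension is strongly semistable of degree zero on each normalized component of the geometric special fiber. This holds in particular if the extension is trivial on each reduced component.

\section{Mustafin models of plane curves}
\label{sec:star}

Let $C=V(f)\subset\PP^2_K$ be a reduced plane curve, not necessarily irreducible. We scale $f$ so that it has coefficients in $R$ and $\overline f\neq0$, and we put $C_0=V(\overline f)\subset\PP^2_k$. As in \cite{HW}, a tuple $\ua=(M_1,\dots,M_{n+1})\in\GL_3(R)^{n+1}$ determines the matrices
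\[
g_l=M_l\cdot\mathrm{diag}(1,t,t^2).
\]
Let $\cM$ be the resulting Mustafin variety and $\Ch=\Ch^{\ua}$ the Mustafin model of $C$. A statement holds for \emph{general} $\ua$ if there is a non-empty open subscheme of $\GL_{3,k}^{n+1}$ such that it holds whenever the reduction of $\ua$ lies in this subscheme.

In $(\PP^2_k)^{n+1}$ we consider the planes and lines
\[
P_i=V(x_{1l},x_{2l}\mid l\neq i)\cong\PP^2_k,\qquad
D_i=P_i\cap V(x_{1i})\cong\PP^1_k.
\]
Note that $p_l$ contracts $P_i$ and $D_i$ to the point $(0:0:1)$ for $l\ne i$.

\begin{definition}[{\cite[Definition 3.3]{HW}}]
The model $\Ch$ has \emph{star-like reduction} if the reduced irreducible components of $\Ch_k$ are $D_1,\dots,D_{n+1}$, and $D_i$ lies in the $i$-th primary component of $\cM_k$ for every $i$.
\end{definition}

Let $u_l,v_l,w_l\in R[x_1,x_2,x_3]$ be the linear forms given by the three rows of $M_l^{-1}$. Then the $l$-th component of $\iota$ is
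\begin{equation}
\label{eq:iota}
x\longmapsto\bigl(t^2u_l(x):t\,v_l(x):w_l(x)\bigr).
\end{equation}

\begin{theorem}
\label{thm:star}
Suppose that the $2n+2$ linear forms $\overline v_1,\overline w_1,\dots,\overline v_{n+1},\overline w_{n+1}$ satisfy:
\begin{itemize}
\item[(G1)] no two of them have a common zero in $C_0(\kb)$;
\item[(G2)] no three of them have a common zero in $\PP^2(\kb)$.
\end{itemize}
Then $\Ch^{\ua}$ has star-like reduction. Both conditions hold for general $\ua$.
\end{theorem}

This contains \cite[Theorem 3.4]{HW}, where $k$ is algebraically closed, $C$ is irreducible and $n\geq2$. It also contains \cite[Corollary 3.5]{HW}, which allows a finite extension of $K$. Indeed, a non-empty open subscheme of $\GL_{3,k}^{n+1}$ has a rational point if $k$ is infinite, and it acquires one after a finite unramified extension of $K$ if $k$ is finite.

The proof rests on the following lemma, which holds for every $\ua$.

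\begin{lemma}
\label{lem:key}
For each $y\in\cM_k(\kb)$ there is a point $q\in\PP^2(\kb)$ such that for all $l$:
\begin{itemize}
\item[(i)] if $x_{1l}(y)\neq0$, then $\overline v_l(q)=\overline w_l(q)=0$;
\item[(ii)] if $x_{2l}(y)\neq0$, then $\overline w_l(q)=0$.
\end{itemize}
If $y\in\Ch_k(\kb)$, then $q$ can be chosen in $C_0(\kb)$.
\end{lemma}

\begin{proof}
Put $X=C$ if $y\in\Ch_k(\kb)$, and $X=\PP^2_K$ otherwise. Let $G$ be the closure of the graph of $\iota|_X$ in $\PP^2_R\times_R(\PP^2_R)^{n+1}$. The image of $G$ in $(\PP^2_R)^{n+1}$ is closed and contains $\iota(X)$. Hence $y$ lifts to a point $(q,y)\in G(\kb)$. By \eqref{eq:iota}, the equations
\[
v_l\,x_{1l}=t\,u_l\,x_{2l},\qquad
w_l\,x_{1l}=t^2u_l\,x_{3l},\qquad
w_l\,x_{2l}=t\,v_l\,x_{3l}
\]
hold on the graph, and therefore on $G$. Their right-hand sides vanish at $(q,y)$, which gives (i) and (ii). If $X=C$, then $f$ also vanishes on $G$, so $\overline f(q)=0$.
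\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
(1) \emph{The set $\Ch_k$ is contained in $D_1\cup\dots\cup D_{n+1}$.} Let $y\in\Ch_k(\kb)$, and choose $q\in C_0(\kb)$ as in Lemma \ref{lem:key}. By (G1), at most one of the $2n+2$ forms vanishes at $q$. So (i) gives $x_{1l}(y)=0$ for all $l$, and (ii) gives $x_{2l}(y)=0$ for all $l$ with at most one exception. Thus $y$ lies on some $D_i$.

(2) \emph{Each $D_i$ is contained in $\Ch_k$.} The set $p_i(\Ch)$ is closed, so it contains the closure of the plane curve $g_i^{-1}C$ in $\PP^2_R$. The special fiber of this closure is again a plane curve, hence $p_i(\Ch_k)$ is infinite. Since $p_i$ contracts $D_l$ for $l\neq i$, it follows from (1) that $\Ch_k\cap D_i$ is infinite. Being closed in the line $D_i$, it is all of $D_i$.

(3) \emph{The $i$-th primary component $Y_i$ equals $P_i$, and so contains $D_i$.} Since $Y_i$ dominates the $i$-th factor, the points $y\in Y_i(\kb)$ with $x_{1i}(y)\ne0$ are dense in $Y_i$. For such a point choose $q$ as in Lemma \ref{lem:key}. Then $\overline v_i(q)=\overline w_i(q)=0$ by (i). For $l\neq i$, condition (G2) gives $\overline w_l(q)\neq0$, hence $x_{1l}(y)=x_{2l}(y)=0$ by (i) and (ii). Thus $Y_i\subset P_i$, and both are irreducible of dimension two.

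(4) \emph{The conditions hold for general $\ua$.} Identify linear forms with their coefficient vectors. The common zero of two independent forms $\ell,\ell'$ is the cross product $\ell\times\ell'$. So (G1) and (G2) say that
\[
\overline f(\ell\times\ell')\neq0\qquad\text{and}\qquad\det(\ell,\ell',\ell'')\neq0
\]
for all pairs and triples from our list. These are finitely many polynomials in the entries of the matrices $\overline M_l^{-1}$. None is the zero polynomial, because $\ell,\ell',\ell''$ are distinct rows of these matrices, $\overline f\neq0$, and every vector is a cross product. As inversion is an automorphism of the irreducible variety $\GL_{3,k}^{n+1}$, the conditions define a non-empty open subscheme.
\end{proof}

\subsection{Higher dimensions}
\label{sec:higher}
The method is not special to the plane. Fix integers $e_1<\dots<e_N$, and put $g_l=M_l\cdot\mathrm{diag}(t^{e_1},\dots,t^{e_N})$ with $M_l\in\GL_N(R)$. For $c\in\{0,\dots,N-1\}^{n+1}$ write $|c|=\sum c_l$ and
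\[
P_c=V(x_{il}\mid i<N-c_l)\cong\PP^{c_1}_k\times\dots\times\PP^{c_{n+1}}_k.
\]

\begin{proposition}
\label{prop:higher}
Let $X\subset\PP^{N-1}_K$ be an integral closed subscheme of dimension $r$, with Mustafin model $\mathfrak X$. For general $M_1,\dots,M_{n+1}$, the irreducible components of $\mathfrak X_k$ are the $P_c$ with $|c|=r$, each with multiplicity $\deg X$.
\end{proposition}

\begin{proof}
Let $X_0$ be the special fiber of the closure of $X$ in $\PP^{N-1}_R$, and let $z_{1l},\dots,z_{Nl}$ be the linear forms given by the rows of $M_l^{-1}$. Since $X_0$ is projective of dimension $r$, the $(r+1)$-tuples of linear forms without common zero on $X_0$ form a non-empty open set. Hence for general matrices no $r+1$ of the forms $\overline z_{il}$ have a common zero on $X_0$.

As in Lemma \ref{lem:key}, every $y\in\mathfrak X_k(\kb)$ lifts to a point $(q,y)$ of the closure of the graph, with $q\in X_0(\kb)$. On this closure we have
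\[
z_{jl}\,x_{il}=t^{e_j-e_i}z_{il}\,x_{jl}\qquad(i<j).
\]
Let $N-b_l$ be the largest index $j$ with $\overline z_{jl}(q)\neq0$. The equations give $y\in P_b$. At least $|b|$ of the forms vanish at $q$, so $|b|\le r$. Therefore $\mathfrak X_k$ is supported on the union of the $P_c$ with $|c|=r$. As it has pure dimension $r$, its cycle is $\sum_{|c|=r}m_c[P_c]$ with $m_c\geq0$.

Let $H_l$ be the hyperplane class of the $l$-th factor. The class $\prod_lH_l^{c_l}$ has degree one on $P_c$ and degree zero on every other $P_{c'}$ with $|c'|=r$. So it has degree $m_c$ on the special fiber, and it has degree $\deg X$ on the generic fiber. Intersection numbers of line bundles are constant in a flat proper family, hence $m_c=\deg X$.
\end{proof}

The special fiber of a Mustafin variety is reduced \cite[Theorem 2.3]{CHSW}. For $X=\PP^{N-1}_K$ we therefore obtain $\cM_k=\bigcup_{|c|=N-1}P_c$ as schemes, with $l$-th primary component given by $c_l=N-1$. This is \cite[Conjecture 3.2]{Ha}. The same union of coordinate subspaces appears in the work of Conca \cite{Co} and of Cartwright and Sturmfels \cite{CS} on the generic initial ideal of the diagonal.

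\section{Extending syzygy bundles}
\label{sec:syz}

We return to the plane. Fix integers $\rho\ge1$ and $0\le d_1,\dots,d_{n+1}\le\rho$ with $\sum d_j=n\rho$, so that
\[
\sum_j(\rho-d_j)=\rho\qquad\text{and}\qquad\sum_{j\neq i}(\rho-d_j)=d_i.
\]
Let $A_i$ be the module of polynomials over $R$ in the variables $x_{1j},x_{2j},x_{3j}$ with $j\neq i$ which are homogeneous of degree $\rho-d_j$ in the $j$-th triple. Substituting $g_j^{-1}x$ for the $j$-th triple gives an $R$-linear map $\Upsilon_i$ from $A_i$ to the forms of degree $d_i$ in $K[x_1,x_2,x_3]$.

\begin{definition}[{\cite[Definition 4.2]{HW}}]
\label{def:adm}
A tuple of forms $(f_1,\dots,f_{n+1})$ is \emph{$(\underline d,\ua)$-admissible} if for each $i$ we can write $f_i=\Upsilon_i(t^{m_i}F_i)$, where $m_i\geq0$, $F_i\in A_i$, and $\overline F_i$ does not lie in the ideal generated by all $x_{1j}$ and $x_{2j}$.
\end{definition}

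The last condition means that the coefficient of $\prod_{j\neq i}x_{3j}^{\rho-d_j}$ in $F_i$ is a unit.

\begin{theorem}
\label{thm:syz}
Suppose that $\Ch^{\ua}$ has star-like reduction and that $(f_1,\dots,f_{n+1})$ is $(\underline d,\ua)$-admissible. Then the $f_i$ have no common zero on $C$, and $E=\Syz(f_1,\dots,f_{n+1})(\rho)|_C$ extends to a vector bundle $\cE$ on $\Ch^{\ua}$ which is trivial on every reduced irreducible component of the special fiber.
\end{theorem}

This contains \cite[Theorem 4.3]{HW}, where $C$ is smooth and the absence of common zeros is a hypothesis.

\begin{proof}
After rescaling the $f_i$ we have $f_i=\Upsilon_i(F_i)$ with $F_i$ as in Definition \ref{def:adm}. On $\Ch$ put $\cL_j=p_j^*\Oh(\rho-d_j)$ and $\cL=\bigotimes_j\cL_j$. Multiplication by $F_i$ maps $\cL_i$ to $\cL$. Following \cite{HW}, we let $\cE$ be the kernel of
\[
\varphi=(F_1,\dots,F_{n+1})\colon\bigoplus_j\cL_j\longrightarrow\cL.
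\]
On $D_i$, every projection $p_j$ with $j\ne i$ is constant with value $(0:0:1)$. Hence $\cL_j|_{D_i}$ is trivial for $j\neq i$, and by admissibility $F_i\colon\cL_i|_{D_i}\to\cL|_{D_i}$ is an isomorphism.

By Nakayama's lemma, the support of the cokernel of $\varphi$ does not meet $\Ch_k=\bigcup D_i$. It is closed and $\Ch$ is proper over $R$, so it is empty. Thus $\varphi$ is surjective and locally split. Consequently $\cE$ is a vector bundle, and forming the kernel commutes with restriction to any subscheme.

On the generic fiber, $\varphi$ is the map $(f_1,\dots,f_{n+1})\colon\bigoplus_j\Oh_C(\rho-d_j)\to\Oh_C(\rho)$. So the $f_i$ have no common zero on $C$, and $\cE_K\cong E$. On $D_i$ the $i$-th entry of $\varphi$ is invertible, so omitting the $i$-th summand gives
\[
\cE|_{D_i}\cong\bigoplus_{j\neq i}\cL_j|_{D_i}\cong\Oh_{D_i}^{\,n}.\qedhere
\]
\end{proof}

By base change we recover \cite[Corollary 4.5]{HW}.

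\begin{corollary}
If in addition $K\subset\overline{\Q}_p$ and $C$ is smooth, then $E_{\mathbb C_p}$ has strongly semistable reduction of degree zero.
\end{corollary}

\section{The example on the Fermat curve}
\label{sec:fermat}

Let $K$ have characteristic zero, let $C=V(x_1^d+x_2^d+x_3^d)$, and put $E=\Syz(x_1^2,x_2^2,x_3^2)(3)|_C$. According to \cite[Theorem 5.1]{HW}, after a finite extension of $K$ there is a cover $\alpha\colon C'\to C$ of degree two such that $\alpha^*E$ extends to a vector bundle on a model of $C'$, trivial on all reduced components of the special fiber. The cover constructed there is given by three quadrics, so its degree is in fact four.

The curve $C'$ in that construction depends on $\ua$. In our notation, its equation reduces to
\[
(\overline w_2\overline w_3)^d+(\overline w_1\overline w_3)^d+(\overline w_1\overline w_2)^d.
\]
This form vanishes wherever $\overline w_1=\overline w_2=0$, so (G1) fails for every $\ua$. The next result shows that no other cover of degree two or four can repair the statement.

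\begin{proposition}
\label{prop:fermat}
Let $d=5$ and let $K$ be a finite extension of $\Q_7$. Let $\alpha\colon C'\to C$ be a finite cover of degree less than $7$ by a smooth projective connected curve. Then $\alpha^*E$ does not extend to a vector bundle on a model of $C'$ which is trivial on all reduced irreducible components of the special fiber.
\end{proposition}

We first look at the obvious reduction of $E$. Its failure to be strongly semistable is due to Brenner \cite{Br2}, and its semistability is also known; see \cite{BK} for this and for similar computations. We include a direct proof.

\begin{lemma}
\label{lem:frob}
Let $X$ be the Fermat quintic over $\overline{\mathbb F}_7$, with absolute Frobenius $F$. The bundle $S=\Syz(x_1^2,x_2^2,x_3^2)(3)|_X$ is semistable, and $F^*S$ contains $\Oh_X(1)$.
\end{lemma}

\begin{proof}
We have $F^*S=\Syz(x_1^{14},x_2^{14},x_3^{14})(21)|_X$. Substituting $x_1^5,x_2^5,x_3^5$ into the identity
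\[
a^3(b-c)+b^3(c-a)+c^3(a-b)=-(a-b)(b-c)(c-a)(a+b+c)
\]
shows that
\[
\bigl(x_1(x_2^5-x_3^5),\ x_2(x_3^5-x_1^5),\ x_3(x_1^5-x_2^5)\bigr)
\]
is a section of $(F^*S)(-1)$. It has no zeros. Indeed, at a point of $X$ with $x_1=0$ the second entry is $x_2x_3^5\neq0$, and similarly for the other coordinates. A zero with $x_1x_2x_3\neq0$ would satisfy $x_1^5=x_2^5=x_3^5$, hence $3x_1^5=0$, which is impossible. Since $\det S$ is trivial, we obtain an exact sequence
\[
0\to\Oh_X(1)\to F^*S\to\Oh_X(-1)\to0.
\]
If $L\subset S$ were a line subbundle of positive degree, the subbundle $F^*L$ would map to zero in $\Oh_X(-1)$ and would therefore equal $\Oh_X(1)$. This gives $7\deg L=5$, a contradiction.
\end{proof}

We use two standard results. First, semistability is preserved by pullback along finite separable morphisms of smooth projective curves \cite[Proposition 3.2]{Mi}. Second, after a finite extension of $K$, any model of a smooth projective geometrically connected curve is dominated by a semistable model \cite{Li}. The geometric special fiber of the latter is reduced and connected. The comparison of two extensions of a bundle in the following proof is in the spirit of Langton \cite{La}.

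\begin{proof}[Proof of Proposition \ref{prop:fermat}]
Suppose that $\cE$ is such an extension on a model $\Ch'$. Let $\mathfrak X\subset\PP^2_R$ be the smooth Fermat quintic, and let $\mathcal S$ be the bundle $\Syz(x_1^2,x_2^2,x_3^2)(3)$ on $\mathfrak X$. Triviality on the reduced components is preserved by finite extension of $K$ and by pullback. So we may enlarge $K$ and replace $C'$ by a geometrically connected component. We may then replace $\Ch'$ by a semistable model dominating the closure of the graph of $\alpha$ in $\Ch'\times_R\mathfrak X$. Now $\alpha$ extends to a morphism $\Ch'\to\mathfrak X$.

Let $Z$ run through the normalized components of the geometric special fiber of $\Ch'$, with induced maps $\alpha_Z\colon Z\to X$. Comparing the degrees of $\alpha^*\Oh(1)$ on the two fibers gives
\[
\sum_Z\deg\alpha_Z=\deg\alpha<7,
\]
where constant maps have degree zero. So each $\alpha_Z$ is constant or separable, and at least one is not constant. By Lemma \ref{lem:frob}, every $\alpha_Z^*S$ is semistable of degree zero. In particular, a non-zero section of $\alpha_Z^*S$ has no zeros.

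The bundle $\cH=\mathcal{H}om(\cE,\alpha^*\mathcal S)$ has a non-zero section on the generic fiber. Multiplying it by a suitable power of $t$, we get a section $s$ of $\cH$ whose restriction to the special fiber is non-zero. Since $\cH|_Z\cong(\alpha_Z^*S)^{\oplus2}$, the section $s$ vanishes on each $Z$ either identically or nowhere. The geometric special fiber is reduced and connected, so $s$ vanishes nowhere on it.

Choose $Z$ with $\alpha_Z$ non-constant. Then $\alpha_Z^*S$ has a non-zero section, hence one without zeros, so it is an extension of $\Oh_Z$ by $\Oh_Z$. The same holds for its Frobenius pullback $\alpha_Z^*F^*S$. But this bundle contains the line bundle $\alpha_Z^*\Oh_X(1)$ of positive degree, which is a contradiction.
\end{proof}

\begin{remark}
The bound on the degree is used to exclude inseparable maps $\alpha_Z$. Thus Proposition \ref{prop:fermat} does not decide whether $E$ acquires strongly semistable reduction on some cover of larger degree. That weaker assertion is \cite[Corollary 5.2]{HW}, which is deduced there from \cite[Theorem 5.1]{HW}. For related work on obstructions arising from a reduction which is stable but not strongly semistable, see Andreatta \cite{An}.
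\end{remark}

\begin{thebibliography}{99}

\bibitem{An} F.~Andreatta, \emph{On a $p$-adic version of Narasimhan and Seshadri's theorem}, preprint, 2024.

\bibitem{Br1} H.~Brenner, \emph{There is no Bogomolov type restriction theorem for strong semistability in positive characteristic}, Proc. Amer. Math. Soc. 133 (2005), 1941--1947.

\bibitem{Br2} H.~Brenner, \emph{On a problem of Miyaoka}, in: Number fields and function fields---two parallel worlds, Progr. Math. 239, Birkh\"auser, 2005; arXiv:math/0407475.

\bibitem{BK} H.~Brenner and A.~Kaid, \emph{A remark on Frobenius descent for vector bundles}, arXiv:0709.1677.

\bibitem{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner, \emph{Mustafin varieties}, Selecta Math. (N.S.) 17 (2011), 757--793.

\bibitem{CS} D.~Cartwright and B.~Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

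\bibitem{Co} A.~Conca, \emph{Linear spaces, transversal polymatroids and ASL domains}, J. Algebraic Combin. 25 (2007), 25--41.

\bibitem{DW1} C.~Deninger and A.~Werner, \emph{Vector bundles on $p$-adic curves and parallel transport}, Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 553--597.

\bibitem{DW2} C.~Deninger and A.~Werner, \emph{Vector bundles on $p$-adic curves and parallel transport II}, arXiv:0902.1437.

\bibitem{Fa} G.~Faltings, \emph{A $p$-adic Simpson correspondence}, Adv. Math. 198 (2005), 847--862.

\bibitem{Ha} M.~A.~Hahn, \emph{Mustafin models of projective varieties and vector bundles}, arXiv:2006.08050.

\bibitem{HW} M.~A.~Hahn and A.~Werner, \emph{Strongly semistable reduction of syzygy bundles on plane curves}, arXiv:1907.02466.

\bibitem{La} S.~G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. (2) 101 (1975), 88--110.

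\bibitem{Li} Q.~Liu, \emph{Stable reduction of finite covers of curves}, Compos. Math. 142 (2006), 101--118.

\bibitem{Mi} Y.~Miyaoka, \emph{The Chern classes and Kodaira dimension of a minimal variety}, in: Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 449--476.

\end{thebibliography}

\end{document}
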